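# Max-Min Auctions for Independent Bidders Who Need Not Be Identical

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller knows that the bidders' values are independent, lie in $[0,1]$, and have mean $m$. The distributions are unknown and may differ across bidders. Bachrach and Talgam-Cohen (2022) asked which truthful auction maximizes worst-case revenue without identical distributions. We construct this auction for two bidders and every $m$, and for $n$ bidders when $m\le n^{-Cn}$, where $C$ is an absolute constant. In both cases the seller guarantees as much as if she were told the distributions. With three or more bidders, we prove that no truthful auction does so once $m$ exceeds an explicit threshold of order $ne^{-n}$.

## 1 Introduction

This paper studies a seller who knows only the mean and an upper bound of each bidder's value. She believes that values are independent, but not that they come from the same distribution. A dealer and a collector, for example, may be willing to pay the same on average while one is much harder to predict. The seller chooses a truthful auction to maximize her expected revenue in the worst case.

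For two bidders with identical distributions, Bachrach and Talgam-Cohen (2022) show that a second-price auction with a random reserve is optimal. Their Open Question 3 asks for the optimal auction when the distributions are independent but not necessarily identical. Their own auction loses its guarantee in this setting, because nature can perturb the two distributions in opposite directions.

We answer the question for two bidders with a common mean (Theorem 1). The guarantee for identical distributions survives, but it takes a new auction. Only the highest bidder can win, and he faces a random price whose distribution depends on the losing bid. Revenue is at least a constant plus terms of the form $(v_i-m)h(v_{-i})$, and each such term has mean zero whatever distributions nature picks.

The construction extends to any number of bidders when the mean is small (Theorem 2). The good is then shared among the bidders when all bids are low. Since the worst case is symmetric, the auction is also optimal for identical distributions, a case that Bachrach and Talgam-Cohen leave open for $n\ge3$.

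Both theorems exhibit a saddle point of the game between the seller and nature. Our last result shows that this approach cannot work in general. With $n\ge3$ bidders and a mean above a threshold $m_n\sim ne^{-n}$, the max-min revenue is strictly below the min-max revenue (Theorem 3). We do not determine the optimal auction for $n\ge3$ outside the range of Theorem 2, and we do not treat unequal means.

### 1.1 Related Literature

Carroll (2019) surveys robust mechanism design. Carrasco et al. (2018) solve the problem with one buyer by bounding his payment from below by a polynomial in his value. Our revenue bounds are a multi-bidder version of this idea.

A first strand assumes identical distributions. Suzdaltsev (2020a) finds the best deterministic reserve in a second-price auction. Bachrach and Talgam-Cohen (2022) and Zhang (2022) solve the two-bidder problem. Bachrach et al. (2026) prove that the max-min and min-max revenues coincide when the seller knows the expected highest or second-highest value. Theorem 3 shows that this equivalence can fail under mean constraints.

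A second strand allows arbitrary correlation. Koçyiğit et al. (2020), Suzdaltsev (2020b), and Che (2022) optimize within restricted classes of auctions. Brooks and Du (2021) also let nature choose the bidders' information. Our model lies between the two strands, and we optimize over all truthful auctions.

The benchmark comes from information design. Chen and Yang (2023) show that truncated Pareto distributions minimize optimal revenue under a mean constraint. Proposition 1 is essentially their result, and we include a short proof.

## 2 The Model

The seller chooses an auction, and nature chooses independent value distributions with the known mean.

### 2.1 Basics

There is one good and there are $n\ge2$ risk-neutral bidders. Fix $m\in(0,1)$. Let $\mathcal F$ be the set of product distributions $F=F_1\times\dots\times F_n$ on $[0,1]^n$ in which every $F_i$ has mean $m$.

An *auction* consists of measurable winning probabilities $x_i(v)\ge0$, with $\sum_ix_i(v)\le1$, and expected payments $p_i(v)$. It must be truthful and individually rational:
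$$v_ix_i(v)-p_i(v)\ge\max\{0,\ v_ix_i(z,v_{-i})-p_i(z,v_{-i})\}\quad\text{for all }i,v,z.$$
By Myerson (1981), $x_i$ is then nondecreasing in $v_i$ and
$$p_i(v)\le v_ix_i(v)-\int_0^{v_i}x_i(s,v_{-i})\,ds.\tag{1}$$

The *guarantee* of an auction is $\inf_{F\in\mathcal F}\mathbb E_F\sum_ip_i$. The max-min and min-max revenues are
$$\underline R=\sup_{(x,p)}\inf_{F\in\mathcal F}\mathbb E_F\sum_ip_i,\qquad \overline R=\inf_{F\in\mathcal F}\sup_{(x,p)}\mathbb E_F\sum_ip_i.$$
We always have $\underline R\le\overline R$. An auction is *optimal* if its guarantee is $\underline R$.

### 2.2 The Min-Max Benchmark

Let $a\in(0,1)$ solve $a(1-\ln a)=m$, and put
$$L=\ln(1/a),\qquad\kappa=(1-a)^n,\qquad V=1-\kappa.$$
Thus $m=a+aL$. The equal-revenue distribution $F_a$ has $\Pr(v\ge s)=a/s$ on $[a,1]$ and mean $m$.

Let $\Lambda(q)=1-q+q\ln q$. For $n\ge3$, let $z_n$ solve
$$\frac1z-\frac1{e^z-1}=\frac1n.$$
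The left-hand side decreases from $1/2$ to $0$, so the solution is unique, and $z_n=n-o(1)$. Define
$$q_n=e^{-z_n},\qquad m_n=1-\Lambda(q_n),\qquad C_n=\frac{(1-q_n)^n}{\Lambda(q_n)}.$$
Then $m_3\approx0.37$, $m_4\approx0.13$, $m_5\approx0.05$, and $m_n\sim ne^{-n}$.

**Proposition 1.** *No auction earns more than $V$ when all values are drawn from $F_a$, so $\overline R\le V$. If $n\ge3$ and $m\ge m_n$, then $\overline R=1-C_n(1-m)$.*

Any auction that guarantees $V$ is therefore optimal and forms a saddle point with $F_a$.

## 3 Existence of a Saddle Point

This section contains the two constructions. We first choose the revenue that the auction should collect and then check that collecting it takes at most one unit of the good.

### 3.1 Revenue Targets

Write $y_i=v_i-m$. A *target* is a function of the form
$$\Psi(v)=V+\sum_iy_i\,h(v_{-i}),\tag{2}$$
where $h$ is bounded and measurable. Independence gives $\mathbb E_F\Psi=V$ for all $F\in\mathcal F$.

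The following standard fact recovers winning probabilities from payments. Let
$$I_w[f]=f(1)+\int_w^1\frac{f(s)}{s^2}\,ds.$$

**Proposition 2.** *Suppose each $p_i(\cdot,v_{-i})$ is nonnegative, nondecreasing, and zero near $0$. Set $x_i=0$ at $v_i=0$, and otherwise*
$$x_i(v)=\frac{p_i(v)}{v_i}+\int_0^{v_i}\frac{p_i(s,v_{-i})}{s^2}\,ds.\tag{3}$$
*Then $(x,p)$ is truthful and individually rational, and $0\le x_i(v)\le I_0[p_i(\cdot,v_{-i})]$.*

Suppose the highest bidder pays $\Psi$ and the others pay nothing. If his highest rival bids $w$, he needs at most $I_w[\Psi(\cdot,v_{-i})]$ units of the good. We look for $h$ that makes this quantity equal to one.

For $w\in(a,1]$ and a real vector $y$, define
$$M(w)=\int_a^w\ln\frac1s\,ds=w(1-\ln w)-m,\qquad Q_y(\rho)=\prod_j(1-\rho y_j),$$
$$H_w(y)=\kappa\int_0^{1/M(w)}Q_y(\rho)\,d\rho-\int_0^{(1-w)/M(w)}Q_y(\rho)\,d\rho.\tag{4}$$

**Proposition 3.** *Fix $i$, $v_{-i}$, and $w\in(a,1]$. Suppose that $h(v_{-j})=H_{v_i}(y_{-j})$ for all $j\ne i$ whenever $v_i>w$ or $v_i=1$. Then*
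$$I_w[\Psi(\cdot,v_{-i})]=1+\frac{M(w)}{w}\big(h(v_{-i})-H_w(y_{-i})\big).$$

The choice $h(v_{-i})=H_w(y_{-i})$ with $w=\max_{j\ne i}v_j$ thus uses exactly one unit, for every $n$. Two issues remain: payments must increase in the bidder's own value, and (4) may have a pole at $w=a$.

### 3.2 Two Bidders

With two bidders the pole cancels. Define
$$R(w)=\frac{(1-a)^2-(1-w)^2}{2M(w)},$$
which extends analytically to $[a,1]$, and let
$$h(w)=\begin{cases}R(w)-wR'(w)&\text{if }w\ge a,\\[4pt] \dfrac{m-w}{m-a}\,h(a)&\text{if }w<a.\end{cases}\tag{5}$$
Throughout, ties for the highest bid are broken by a fixed order.

**Theorem 1.** *Let $n=2$ and $m\in(0,1)$. Let the highest bidder pay*
$$\max\{0,\ V+(v_1-m)h(v_2)+(v_2-m)h(v_1)\},$$
*let the other bidder pay nothing, and allocate by (3). This is an optimal auction, and $\underline R=\overline R=1-(1-a)^2$.*

The main step of the proof is the inequality $0\le(m-a)h'\le h(a)$ on $[a,1]$. It makes the winner's payment increase in his value even when the losing bid is far below the mean.

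**Example 1.** Let $m=2/e$, so that $a=1/e$ and the guarantee is $0.600$. Then $h$ rises from $0.5$ at $a$ to $0.756$ at $1$. Suppose the rival bids $a$. A bid just above $a$ wins with probability $0.632$ and pays $0.233$ in expectation. A bid of $1$ wins for sure and pays $0.454$.

The auction of Bachrach and Talgam-Cohen (2022) is not optimal here. Its reserve has distribution function
$$\Phi(s)=\frac{(1-a)\,s\ln(s/a)}{L(s-a)}\quad\text{on }(a,1],$$
and its revenue is $\int s(1-F_1F_2)\,d\Phi+\int\Phi\,(1-F_1)(1-F_2)\,ds$. Take $F_1=F_a+\varepsilon\Delta$ and $F_2=F_a-\varepsilon\Delta$, where $\Delta\ne0$ is smooth, has compact support in $(a,1)$, and integrates to zero. For small $\varepsilon$ this pair is in $\mathcal F$ and yields
$$V-\varepsilon^2\int(\Phi-s\Phi')\Delta^2\,ds.$$
This is less than $V$ because $\Phi(s)/s$ has a negative derivative.

### 3.3 Any Number of Bidders

With three or more bidders the pole no longer cancels. We avoid it by changing the rule when all bids are low.

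**Theorem 2.** *There is an absolute constant $C$ with the following property. If $n\ge2$ and $m\le n^{-Cn}$, then $\underline R=\overline R=1-(1-a)^n$, and the auction constructed in Appendix A.5 is optimal.*

The construction uses a cutoff $\eta$. If some bid exceeds $\eta$, the highest bidder pays the target built from (4). Otherwise every bidder buys a small share of the good, and the payments again add up to a target.

For a fixed cutoff, a bidder's payment may drop slightly as his bid crosses $\eta$. Averaging the payments over a range of cutoffs restores monotonicity.

## 4 Nonexistence of a Saddle Point

The conclusion of Theorem 1 does not extend to more bidders at all means.

**Theorem 3.** *If $n\ge3$ and $m>m_n$, then $\underline R<\overline R=1-C_n(1-m)$.*

The proof has three steps. First, above the threshold all virtual values under the min-max distribution are positive, so an auction that guarantees $\overline R$ must always sell. Second, expected revenue is affine in each bidder's distribution separately and has an interior minimum, so it must be constant. Third, constant expected revenue is incompatible with always selling when all values are close to $1$. A compactness argument applies these steps to limits of auctions, which makes the inequality strict.

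The second step is where non-identical distributions matter, since nature perturbs each bidder separately.

## 5 Conclusion

With two bidders and a common mean, dropping the assumption of identical distributions changes the optimal auction but not its guarantee. With $n\ge3$ bidders, a saddle point exists when $\ln(1/m)\ge Cn\ln n$ and does not exist when $\ln(1/m)<n-\ln n+o(1)$. The range between these bounds, the value of $\underline R$ above $m_n$, and the case of unequal means remain open.

## A Omitted Proofs

### A.1 Proof of Proposition 1

For $K\in(0,1]$ and $q\in(0,1)$, let $G_{K,q}$ have $\Pr(v\ge s)=qK/(s-1+K)$ on $[\underline v,1]$, where $\underline v=1-K(1-q)$. It has an atom of size $q$ at $1$ and mean $1-K\Lambda(q)$. Below $1$, its survival function is $s-1+K$ times its density.

Let all values be drawn from $G_{K,q}$. For any bounded $x_i$, Fubini's theorem gives
$$\mathbb E\Big[v_ix_i(v)-\int_{\underline v}^{v_i}x_i(s,v_{-i})\,ds\Big]=\mathbb E\big[x_i(v)\varphi(v_i)\big],\tag{6}$$
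where $\varphi(1)=1$ and $\varphi=1-K$ below $1$. By (1), revenue is at most $\mathbb E\max_i\varphi(v_i)=1-K(1-q)^n$.

The choice $(K,q)=(1,a)$ gives the first claim. If $m\ge m_n$, the choice $q=q_n$ and $K=(1-m)/\Lambda(q_n)\le1$ gives $\overline R\le1-C_n(1-m)$.

For the reverse inequality, we use the following theorem of Myerson (1981); see Monteiro and Svaiter (2010) for distributions without densities. Let $\varphi_i$ be the derivative of the least concave majorant of $u\mapsto uF_i^{-1}(1-u)$ on $[0,1]$. Then the optimal revenue under $F$ is $\mathbb E\max\{0,\varphi_1(u_1),\dots,\varphi_n(u_n)\}$, where the $u_i$ are independent and uniform on $[0,1]$.

Each $\varphi_i$ is nonincreasing and at most $1$. Let $\pi_i(s)=\Pr(\varphi_i(u_i)>s)$. Then
$$m=\int_0^1F_i^{-1}(1-u)\,du\le\int_0^1\varphi_i(u)^+\ln\frac1u\,du=1-\int_0^1\Lambda(\pi_i(s))\,ds.$$
Differentiation shows that $q_n$ maximizes $(1-q)^n/\Lambda(q)$, so $(1-q)^n\le C_n\Lambda(q)$ on $[0,1]$. By the inequality of arithmetic and geometric means, one minus the optimal revenue equals
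$$\int_0^1\prod_i(1-\pi_i(s))\,ds\le\frac{C_n}{n}\sum_i\int_0^1\Lambda(\pi_i(s))\,ds\le C_n(1-m).\qquad\blacksquare$$

### A.2 Proof of Proposition 2

Fix $v_{-i}$ and drop it from the notation. Truthful bidding gives type $v$ the utility $v\int_0^vp(s)s^{-2}ds\ge0$. This exceeds the utility from a report $z>0$ by
$$v\int_z^v\frac{p(s)-p(z)}{s^2}\,ds\ge0.$$
The report $0$ gives utility zero. Finally,
$$I_0[p]-x(v)=p(1)-p(v)+\int_v^1\frac{p(s)-p(v)}{s^2}\,ds\ge0.\tag{7}$$
$\blacksquare$

### A.3 Proof of Proposition 3

Let $N(w)=M(w)/w$, so that $N'(w)=-(w-m)/w^2$. For $z\in\mathbb R^{n-2}$, define
$$E_w(z)=\int_0^\infty\Big[\kappa\big(\tfrac1w-N(w)\rho\big)^+-\big(\tfrac1w-1-N(w)\rho\big)^+\Big]Q_z(\rho)\,d\rho.$$
Differentiation gives $-w^2\partial_wE_w(z)=H_w(w-m,z)$. Since $N(1)=1-m$, we also have $E_1(z)=H_1(1-m,z)$. Hence
$$I_w\big[s\mapsto H_s(s-m,z)\big]=E_w(z).$$

For $y\in\mathbb R^{n-1}$ we have $\sum_jy_jQ_{y_{-j}}=-Q_y'$. Integration by parts then gives
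$$\sum_jy_jE_w(y_{-j})=\frac{\kappa-(1-w)}{w}-N(w)H_w(y).$$
Moreover, $I_w[1]=1/w$ and $I_w[s-m]=N(w)$. Applying $I_w$ to (2) yields
$$\frac Vw+N(w)h(v_{-i})+\frac{\kappa-1+w}{w}-N(w)H_w(y_{-i}),$$
which is the claim because $V+\kappa=1$. $\blacksquare$

### A.4 Proof of Theorem 1

Write $\ell=\ln(1/w)$, $\lambda=(1-a)/L$, $S=R'$, and $g=h'=-wR''$.

The function $r(w)=(1-w)/\ell=\int_0^1w^\sigma d\sigma$ is increasing, and $R(w)$ is its average over $[a,w]$ with weight $\ln(1/s)$. Hence $R\le r$, $S\ge0$, $R(a)=\lambda$, and
$$S(a)=\frac{r'(a)}2=\frac{\lambda-a}{2aL}.$$
Chebyshev's integral inequality gives $ar'(a)=\int_0^1\sigma a^\sigma d\sigma\le\lambda/2$. Therefore
$$h(a)\ge\tfrac34\lambda.\tag{8}$$

Differentiating $MS=1-w-\ell R$ once and twice gives
$$Mg=w-R+2w\ell S,\tag{9}$$
$$Mg'+3\ell g=1+(2\ell-3)S.\tag{10}$$
A further differentiation shows that, wherever $g'=0$,
$$wMg''=(6-2\ell)g-2S.\tag{11}$$

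**Lemma 1.** *On $[a,1]$ we have $0\le g\le3\lambda/(4aL)$.*

*Proof.* Suppose $g(w)<0$ at some $w\in(a,1)$. We claim that the right-hand side of (10) is positive there. This is clear if $\ell\ge3/2$. Otherwise, (9) and a comparison of power series give
$$1+2\ell S<\frac{r}{w}=\frac{e^\ell-1}{\ell}\le\frac3{3-2\ell},$$
so $S<1/(3-2\ell)$, as claimed. By (10), $(M^3g)'>0$ wherever $g<0$. Since $M^3g$ vanishes at $a$, it follows that $g\ge0$. In particular, $S\le S(a)$.

Let $\Gamma=\lambda/(aL)=(e^L-1)/L^2$. Then $S\le\Gamma/2$, and $\Gamma\ge1/L+1/2+L/6>\max\{1,1/L\}$. Let $w$ maximize $g$.

If $w<1$, then $Mg'=0$ at $w$, and (10) gives $3\ell g=1+(2\ell-3)S$. There are three cases.

- If $\ell\ge3/2$, then $g\le2/9+2S/3\le5\Gamma/9$.
- If $\ell<3/2$ and $w=a$, then $g\le1/(3L)\le\Gamma/3$.
- If $\ell<3/2$ and $w>a$, then $g''\le0$, and (11) gives $g\le2S/3\le\Gamma/3$.

It remains to bound $g(1)$. Put $A=e^L-1-L$, so that $M(1)=aA$. By (9) and a comparison of power series,
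$$g(1)=\frac{1-R(1)}{aA}=\frac{\sinh L-L}{aA^2}\le\frac{L}{3aA}.$$
This is at most $3\Gamma/4$ if $(1-a)A\ge4L^3/9$. We have
$$\frac L{1-a}=\frac L2+\frac L2\coth\frac L2\le1+\frac L2+\frac{L^2}{12}=:D_1,$$
$$\frac{2A}{L^2}\ge1+\frac L3+\frac{L^2}{12}+\frac{L^3}{60}=:D_2.$$
So it suffices that $9D_2-8D_1=1-L+L^2/12+3L^3/20$ is positive. This holds because the inequality of arithmetic and geometric means gives $\frac12+\frac12+\frac{3L^3}{20}\ge(81/80)^{1/3}L$. $\square$

Let $\Psi$ be the target given by (5). Revenue is at least $\Psi$ at every profile, so expected revenue is at least $V$. Only the highest bidder has a positive winning probability under (3).

By Propositions 1 and 2, it suffices to check the following for each rival bid $w$. With $f=\Psi(\cdot,w)$, the function $f^+$ is nondecreasing on $[w,1]$, it vanishes near $0$ if $w=0$, and $I_w[f^+]\le1$.

**Rival bids $w\ge a$.** On $[a,1]$, Lemma 1 and (8) give
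$$f'(v)=h(w)+(w-m)g(v)\ge h(a)-aL\,g(v)\ge0.$$
By symmetry, $\Psi$ is nondecreasing in both arguments on $[a,1]^2$. The formula for $S(a)$ gives
$$\Psi(a,a)=V-2aL\,h(a)=a\lambda,$$
so $f\ge a\lambda>0$.

For $n=2$, the function $E_w$ of Appendix A.3 equals $R(w)/w$. Hence $h(w)=H_w(w-m)$ for $w>a$, and Proposition 3 gives $I_w[f]=1$. By continuity this also holds at $w=a$.

**Rival bids $w<a$.** Let $k(v)=\max\{1,(m-v)/(aL)\}$ and $k=k(w)\in(1,1+1/L]$. By (5),
$$f(v)=V+k\,k(v)\big(\Psi(\max\{v,a\},a)-V\big).$$
Since $\Psi(a,a)<V$, the function $f$ is continuous and nondecreasing. Direct substitution and (8) give
$$f(a)=a\lambda-2h(a)(a-w)<\lambda w,$$
$$I_a[f]=k-(k-1)\frac Va=1-\frac{\lambda(a-w)}a.$$
In particular, $f(a)<0$ if $w=0$.

If $f(a)\ge0$, then $I_w[f^+]\le I_a[f]+\lambda w(1/w-1/a)=1$.

If $f(a)<0$, then either $f^+=0$ or $I_w[f^+]=I_z[f]$, where $z\in(a,1)$ is a zero of $f$. Since $\Psi(\cdot,a)\ge a\lambda$ on $[a,z]$ and $V\ge a$,
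$$I_z[f]\le k\Big(1-\lambda\big(1-\tfrac az\big)\Big)-(k-1)\frac az=1+\Big(1-\frac az\Big)\big(k(1-\lambda)-1\big).$$
The inequality $e^{-L}\le1/(1+L)$ gives $\lambda\ge1/(1+L)$. Hence $k(1-\lambda)\le1$ and $I_z[f]\le1$. $\blacksquare$

### A.5 Proof of Theorem 2

Since $a<m$, we have $L\ge Cn\ln n$. By taking $C$ large, we can make $1/L$ and $(n\ln L)/L$ as small as we like, uniformly in $n$. All constants in $O(\cdot)$ are absolute.

Put $\eta_0=aL^6$. For $w\in[\eta_0,1]$, write
$$\ell=\ln\frac1w,\qquad\alpha=\frac{1-w}{M(w)},\qquad\beta=\frac1{M(w)}.$$
Since $m/w=O(L^{-5})$, we have $M(w)=w(1+\ell)(1+O(L^{-5}))$ and $\beta-\alpha\le2$. If $\rho\in[0,\beta]$ and each $y_j\in[-m,w-m]$, then every product of at most $n$ factors $1-\rho y_j$ lies in $[0,2]$.

**Construction.** We first work on $[a,1]^n$. Fix $\eta\in[\eta_0,2\eta_0]$. With $\alpha$ and $\beta$ evaluated at $\eta$, let $\theta=L(\eta-a)/M(\eta)$ and, for $y\in\mathbb R^{n-1}$,
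$$b(y)=\frac1L\int_0^1\prod_j\big[\sigma(1-\alpha y_j)+(1-\sigma)(1-a)(1-\beta y_j)\big]\,d\sigma.$$
With $w=\max_{j\ne i}v_j$, define
$$h^\eta(v_{-i})=\begin{cases}H_w(y_{-i})&\text{if }w>\eta,\\ H_\eta(y_{-i})-(\theta-1)b(y_{-i})&\text{if }w\le\eta.\end{cases}$$
Let $\Psi^\eta$ be the resulting target, and define payments $p^\eta$ as follows.

- If some bid exceeds $\eta$, the highest bidder pays $\Psi^\eta$ and the others pay nothing.
- Otherwise each bidder $i$ pays $(v_i-a)b(y_{-i})$.

The auction charges the average $p$ of $p^\eta$ over $\eta$ uniform on $[\eta_0,2\eta_0]$. Bids below $a$ are treated as $a$, and the allocation is given by (3). A bidder who bids at most $a$ pays nothing.

**Two identities.** For $y\in\mathbb R^n$, definition (4) gives
$$V+\sum_iy_iH_\eta(y_{-i})=\prod_j(1-\alpha y_j)-\kappa\prod_j(1-\beta y_j)=\sum_i(aL+\theta y_i)\,b(y_{-i}).$$
The second equality follows by differentiating in $\sigma$ the product of all $n$ brackets in the definition of $b$. Since $aL+y_i=v_i-a$, we obtain
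$$\sum_ip_i^\eta=\Psi^\eta\quad\text{on }[a,1]^n.\tag{12}$$

Next, $\int_a^\eta(s-a)s^{-2}ds=(\theta-1)M(\eta)/\eta$. Apply Proposition 3 at $\max\{w,\eta\}$ to get
$$I_0[p_i^\eta(\cdot,v_{-i})]=1.\tag{13}$$
The only exception is a bidder who loses a tie at $1$, whose payment is identically zero.

**Lemma 2.** *For large $C$, let $w\in[\eta_0,1]$, and let all coordinates of $y\in\mathbb R^{n-1}$ and $z\in\mathbb R^{n-2}$ lie in $[-m,w-m]$. Then:*

*(i) $aL^4/w\le H_w(y)\le O(1)$.*

*(ii) $0\le\frac{d}{dw}H_w(w-m,z)\le O(n/w)$.*

*(iii) If $w=\eta$, then $1\le\theta\le2$, and both $b(y)$ and $H_\eta(y)-(\theta-1)b(y)$ lie in $[1/(2L),2/L]$.*

*Proof.* Write $u=w-m$, so that $M=u+w\ell$.

(i) We have
$$H_w(y)=\int_\alpha^\beta Q_y-V\int_0^\beta Q_y.\tag{14}$$
The first term is at most $4$, and the second is $O(na/w)$. Since $\alpha u\le(1-w)/(1+\ell)\le1/2$,
$$\int_\alpha^\beta Q_y\ge\int_\alpha^\beta(1-\rho u)^{n-1}d\rho\ge\frac{\beta-\alpha}{n}(1-\alpha u)^{n-1}\ge\frac{e^{-2n/(1+\ell)}}{n(1+L)}.$$
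The function $\ell+2n/(1+\ell)$ is convex, and it is at most $\ln(1/\eta_0)+1$ at both ends of $[0,\ln(1/\eta_0)]$. Hence $we^{-2n/(1+\ell)}\ge\eta_0/e$. The first term of (14) is therefore at least $2aL^4/w$, which proves (i).

(ii) Let $P=Q_z$. Using $1-\beta u=w\ell/M$ and $1-\alpha u=w(\ell+u)/M$, the derivative equals
$$d=\frac{w}{M^3}\big[(\ell+u)^2P(\alpha)-\kappa\ell^2P(\beta)\big]-\int_\alpha^\beta\rho P\,d\rho+V\int_0^\beta\rho P\,d\rho.$$
On $[\alpha,\beta]$ we have $P\le\gamma P(\alpha)$, where $\gamma=(1+2m)^n=1+O(nm)$. Therefore
$$d\ge\frac{wP(\alpha)}{M^3}\big[(\ell+u)^2-\gamma\ell^2-\gamma(1-w/2)M\big].$$
The bracket is at least
$$w\big[2\ell+w-(1-w/2)(1+\ell)\big]-O(nmL^2)\ \ge\ w\big[\ell+\tfrac32w-1-O(L^{-2})\big].$$
This is positive because $\ell+\frac32w-1\ge\ln\frac32$.

For the upper bound, $|P'|\le2nw$ on $[0,\beta]$ and $V\le nw$. Hence $P(\alpha)-\kappa P(\beta)=O(nw)$, and
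$$d\le\frac{w}{M^3}\,O\big(w(1+\ell)+nw\ell^2\big)+V\beta^2=O(n/w).$$

(iii) At $w=\eta$ we have $M=\eta L(1+O(\ln L/L))$ and $M\le L(\eta-a)$. So $\theta=1+O(\ln L/L)$ and $\theta\ge1$. Each factor in $b$ and in $Q_y$ is $1+O(1/L)$. By the definition of $b$ and by (14), both $Lb(y)$ and $LH_\eta(y)$ are $1+O((n+\ln L)/L)$. $\square$

**Monotonicity.** Fix $v_{-i}$ with maximum $w$, and let $s$ be the bid of bidder $i$. Lemma 2 gives
$$\frac{aL^4}{\max\{w,\eta_0\}}\le h^\eta(v_{-i})\le O(1).$$

Suppose $s>\eta$ and $s\ge w$. Since $y_j\ge-m$ for all $j$, we have $\Psi^\eta\ge aL^4/2-O(nm)>0$. By Lemma 2(ii),
$$\partial_s\Psi^\eta\ge\frac{aL^4}s-O\Big(\frac{n^2m}s\Big)\ge\frac{aL^4}{2s}.$$

If $w\le\eta$, the payment has slope $b\ge1/(2L)$ on $(a,\eta)$. At $s=\eta$ it is at most $\Psi^\eta$, by (12). Its right limit there is
$$\Psi^\eta+(\theta-1)\sum_{j\ne i}y_j\,b(y_{-j})\ge\Psi^\eta-nm.$$

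Thus $p_i^\eta$ is nondecreasing in $s$, except for a possible drop of at most $nm$ just after $s=\eta$ when $w\le\eta$. Its slope is at least $1/(4L^2)$ almost everywhere on $[\eta_0,2\eta_0]\cap[w,1]$.

For $s<s'$, let $J=[s,s')\cap[\eta_0,2\eta_0]\cap[w,1]$. Then
$$p_i^\eta(s',v_{-i})-p_i^\eta(s,v_{-i})\ge\frac{|J|}{4L^2}-nm\,\mathbf 1\{\eta\in J\}.$$
Since $nm/\eta_0=O(L^{-4})$, the average over $\eta$ is nonnegative. Hence $p$ satisfies the assumptions of Proposition 2.

**Feasibility.** Define $x^\eta$ from $p^\eta$ by (3), so that $x$ is the average of $x^\eta$. If all bids are at most $\eta$, then
$$\sum_ix_i^\eta=\sum_ib(y_{-i})\ln\frac{v_i}a\le\frac{2n}L\ln(2L^6)\le1.$$
Otherwise only the highest bidder has $x_i^\eta\ne0$. His payment is nondecreasing on $[v_i,1]$, so (7) and (13) give $x_i^\eta\le1$. Hence $\sum_ix_i\le1$.

**Guarantee.** Let $\hat v_i=\max\{v_i,a\}$, and let $h\ge0$ be the average of $h^\eta$. By (12), expected revenue is
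$$V+\sum_i(\mathbb E\hat v_i-m)\,\mathbb Eh(\hat v_{-i})\ge V.$$
Proposition 1 completes the proof. $\blacksquare$

### A.6 Proof of Theorem 3

We use the coordinates $c_i=1-v_i$. Put
$$\mu=1-m,\quad q=q_n,\quad K=\frac\mu{\Lambda(q)}<1,\quad\bar c=K(1-q)>\mu,\quad\omega=K(1-q)^n.$$
Let $G$ be the distribution of $c_i$ under $G_{K,q}$. It has mean $\mu$, an atom at $0$, and a density on $(0,\bar c)$ that is bounded above and away from zero. Proposition 1 gives $\overline R=1-\omega$. Suppose, for a contradiction, that $\underline R=1-\omega$.

**A limit allocation.** For an allocation rule $x$, define
$$W(c)=1-\sum_i\Big[(1-c_i)x_i(c)-\int_{c_i}^{\bar c}x_i(s,c_{-i})\,ds\Big].$$
By (1), revenue is at most $1-W$.

Take auctions whose guarantees tend to $1-\omega$. A subsequence of their allocation rules converges weak-* in $L^\infty(G^n)$ to some $x$. Almost everywhere, $x_i\ge0$, $\sum_ix_i\le1$, and $x_i$ is nonincreasing in $c_i$, because these conditions are weak-* closed.

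The map $x\mapsto W$ is weak-* continuous, since the density of $G$ is bounded below. The limit therefore satisfies
$$\int W\,d(\zeta_1\times\dots\times\zeta_n)\le\omega\tag{15}$$
for all probability measures $\zeta_i$ with mean $\mu$ and bounded density with respect to $G$.

Take $\zeta_i=G$ for all $i$. By (6), the left-hand side of (15) is at least $\omega$, so equality holds. Since $0<1-K<1$, this forces two properties almost everywhere: $\sum_ix_i=1$, and $x_i=0$ whenever $c_i>0$ and some $c_j=0$. Consequently,
$$W=\sum_i\Big[c_ix_i+\int_{c_i}^{\bar c}x_i(s,c_{-i})\,ds\Big].$$
Let $U_i(c_{-i})=\int_0^{\bar c}x_i(s,c_{-i})\,ds$. Then $W=U_i$ if $c_i$ is the only zero coordinate, and $W=0$ if at least two coordinates are zero.

**Constant expected revenue.** Let $\zeta_1,\dots,\zeta_n$ be *signed* measures with mass $1$, mean $\mu$, and bounded density with respect to $G$. The integral of $W$ against $\prod_i(G+\varepsilon_i(\zeta_i-G))$ is affine in each $\varepsilon_i$. By (15), it has a local maximum at $\varepsilon=0$. A polynomial that is affine in each variable is harmonic, so this one is constant. Thus (15) holds with equality for all such signed measures.

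Let $\nu_i$ be probability measures on $(0,\bar c)$ with bounded densities and means $e_i$. Apply the equality to
$$\zeta_i=\frac\mu{e_i}\Big(\nu_i-\Big(1-\frac{e_i}\mu\Big)\delta_0\Big)$$
and expand the product. Since the $\nu_i$ are arbitrary, almost every $c\in(0,\bar c)^n$ satisfies
$$W(c)-\sum_i\Big(1-\frac{c_i}\mu\Big)U_i(c_{-i})=\omega\prod_i\frac{c_i}\mu.$$

Define $J_i(c)=\int_0^{c_i}\big(x_i(s,c_{-i})-x_i(c)\big)\,ds$. Then $0\le J_i\le\min\{c_i,U_i\}$ and $W=\sum_i(U_i-J_i)$. The last identity becomes
$$\sum_iJ_i+\omega\prod_i\frac{c_i}\mu=\sum_i\frac{c_i}\mu U_i.\tag{16}$$

**The contradiction.** From here on, constants may depend on $n$ and $m$. By (16),
$$\Big(\frac{c_i}\mu-1\Big)U_i\le\sum_{j\ne i}c_j+\omega\prod_j\frac{c_j}\mu.$$
The function $U_i$ does not depend on $c_i$, so we may take $c_i>(\mu+\bar c)/2$. This gives $U_i=O(\max_{j\ne i}c_j)$ almost everywhere. Substituting into (16) gives $J_i=O(\max_jc_j^2)$ almost everywhere.

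Let $\varepsilon$ be small. For almost every $c\in(\varepsilon,2\varepsilon)^n$ and $s\in(\varepsilon^{2/3},2\varepsilon^{2/3})$, monotonicity gives
$$x_i(s,c_{-i})\le\frac{U_i(c_{-i})}s=O(\varepsilon^{1/3}),$$
$$x_i(c)-x_i(s,c_{-i})\le\frac{J_i(s,c_{-i})}{c_i}=O(\varepsilon^{1/3}).$$
Hence $\sum_ix_i=O(\varepsilon^{1/3})$ on a set of positive measure. This contradicts $\sum_ix_i=1$. $\blacksquare$

## References

Bachrach, N., Y.-C. Chen, I. Talgam-Cohen, X. Yang, and W. Zhang (2026). Revenue guarantee equivalence between dominant-strategy and Bayesian mechanisms. arXiv:2610.29208.

Bachrach, N. and I. Talgam-Cohen (2022). Distributional robustness: From pricing to auctions. arXiv:2205.09008. Extended abstract in *Proceedings of EC 2022*.

Brooks, B. and S. Du (2021). Maxmin auction design with known expected values. Working paper.

Carrasco, V., V. F. Luz, N. Kos, M. Messner, P. Monteiro, and H. Moreira (2018). Optimal selling mechanisms under moment conditions. *Journal of Economic Theory* 177, 245–279.

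Carroll, G. (2019). Robustness in mechanism design and contracting. *Annual Review of Economics* 11, 139–166.

Che, E. (2022). Robustly optimal auction design under mean constraints. *Proceedings of EC 2022*.

Chen, Y.-C. and X. Yang (2023). Information design in optimal auctions. *Journal of Economic Theory* 212. arXiv:2010.08990.

Koçyiğit, Ç., G. Iyengar, D. Kuhn, and W. Wiesemann (2020). Distributionally robust mechanism design. *Management Science* 66(1), 159–189.

Monteiro, P. K. and B. F. Svaiter (2010). Optimal auction with a general distribution: Virtual valuation without densities. *Journal of Mathematical Economics* 46(1), 21–31.

Myerson, R. B. (1981). Optimal auction design. *Mathematics of Operations Research* 6(1), 58–73.

Suzdaltsev, A. (2020a). Distributionally robust pricing in independent private value auctions. arXiv:2008.01618.

Suzdaltsev, A. (2020b). An optimal distributionally robust auction. arXiv:2006.05192.

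Zhang, W. (2022). Information-robust optimal auctions. arXiv:2205.04137.
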